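\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[letterpaper,margin=1.18in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[Rudin's conjecture for curves and powerful numbers]
 {Rudin's Conjecture for Arbitrary Curves and for Powerful Numbers
  from Vojta's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\varphi$ be a function of degree $k\ge2$ on a curve of genus $g$
over $\Q$. Using two cases of Vojta's conjecture, whose proof was recently
announced, we count the rational points at which $\varphi$ takes a value
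in a given arithmetic progression of length $N$, with error
$O_{k,g,\eps}(N^\eps)$. Their number is at most
$\Gamma_kN^{1/k}+O_{k,g}(1)$, with an optimal constant $\Gamma_k$.
The case $\varphi(x)=x^2$ contains Rudin's conjecture. We also find the
largest number of $k$th powers in a progression up to a bounded error,
show that $1,\ldots,N$ is asymptotically the richest primitive progression
in $k$-full numbers, and obtain Hilbert's irreducibility theorem with a
sharp bound that does not depend on the coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q_k(N)$ be the largest number of $k$th powers in an arithmetic
progression of $N$ distinct integers. Rudin \cite{Rudin} conjectured that
$Q_2(N)\ll\sqrt N$, and Kravatskiy \cite{Kra} recently deduced this from
the $abc$ conjecture. We replace the squares by the values of any function
on any curve, and the upper bound by an asymptotic formula.

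Let $C$ be a smooth, projective, geometrically irreducible curve of genus
$g$ over $\Q$, and let $\varphi\in\Q(C)$ have degree $k\ge2$. For
rational numbers $a$ and $q>0$ put
\[
 \cP=\{a+qn:0\le n<N\},\qquad
 R(\varphi,\cP)=\#\{P\in C(\Q):\varphi(P)\in\cP\}.
\]
If $g=0$ and $\varphi$ has only one pole over $\overline\Q$, then
$\varphi$ is a polynomial in a suitable coordinate $x$, and we set
\[
 M(\varphi,\cP)=\mu_\infty\{x\in\R:a\le\varphi(x)\le a+q(N-1)\}
 \prod_p\mu_p\{x\in\Q_p:\varphi(x)\in a+q\Z_p\}.
\]
Here $\mu_\infty$ is Lebesgue measure and $\mu_p$ is Haar measure with
$\mu_p(\Z_p)=1$. The choice of $x$ does not matter, by the product formula.
In all other cases we set $M(\varphi,\cP)=0$. Finally, let
\[
 \Gamma_k=4^{1-1/k}\prod_p\sigma_p,\qquad
 \sigma_p=\sup_f\,|c|_p^{1/k}\mu_p\{x\in\Q_p:f(x)\in\Z_p\},
\]
where $f=cx^k+\cdots$ runs over the polynomials of degree $k$ over $\Q_p$.
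We shall see that $1\le\sigma_p\le\max(1,kp^{-1/k})$, so that only
finitely many factors differ from $1$, and that $\Gamma_2=2\sqrt{8/3}$.

For $z\in\Q\setminus\{0,1\}$, written as $u/v$ in lowest terms, let
$h(z)=\log\max(|u|,|v|)$ and let $S(z)$ be the set of primes dividing
$uv(u-v)$. Our Diophantine inputs are the joint radical inequality and the
Bombieri--Lang statement:
\begin{itemize}
\item[(J)] For each $r\ge1$ and each rational $0<\eta<1$ there are a
nonzero $\Phi\in\Q[t_1,\ldots,t_r]$ and a constant $C_0>0$ such that
\[
 (1-\eta)\sum_{j=1}^r h(z_j)\le
 \sum_{p\in S(z_1)\cup\cdots\cup S(z_r)}\log p+C_0
\]
whenever $z_1,\ldots,z_r\in\Q\setminus\{0,1\}$ and
$\Phi(z_1,\ldots,z_r)\ne0$.
\item[(L)] On a positive-dimensional variety of general type over a
number field, the rational points are not Zariski dense.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \textup{(J)} if $g=0$ and \textup{(L)} if $g\ge1$. Then, for every
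$\eps>0$,
\begin{align}
 R(\varphi,\cP)&=M(\varphi,\cP)+O_{k,g,\eps}(N^\eps),\label{eq:asymptotic}\\
 R(\varphi,\cP)&\le\Gamma_kN^{1/k}+O_{k,g}(1).\label{eq:upper}
\end{align}
For $g=0$ the constant $\Gamma_k$ cannot be lowered.
\end{theorem}

No implied constant depends on the height of $C$, $\varphi$ or $\cP$. For
example, if $a\ge0$ and $q\ge1$ are integers, the number of squares in
$\cP$ is
\[
 \frac{\#\{x\bmod q:x^2\equiv a\}}{q}
 \Bigl(\sqrt{a+q(N-1)}-\sqrt a\Bigr)+O_\eps(N^\eps).
\]
By \eqref{eq:upper}, a polynomial of degree $D$ over $\Q$ that is not a
constant times a square takes square values at no more than
$\sqrt{8N/3}+O_D(1)$ terms of $\cP$. Rudin's conjecture concerns the order
of magnitude when $D=1$. The error in \eqref{eq:asymptotic} cannot be
replaced by a power of $\log N$, because $x+N/x$ maps every positive
divisor of $N$ into $\{2,\ldots,N+1\}$.

Write $\nu_k(q)$ for the number of solutions of $x^k\equiv1\pmod q$. Put
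$\theta_k=1$ for even $k$ and $\theta_k=2^{1-1/k}$ for odd $k$; this factor
accounts for negative $k$th powers.

\begin{theorem}\label{thm:powers}
Assume \textup{(J)}. For every $k\ge2$,
\[
 Q_k(N)=\theta_k\Bigl(\max_{q\ge1}\nu_k(q)q^{1/k-1}\Bigr)N^{1/k}+O_k(1).
\]
\end{theorem}

A positive integer is \emph{$k$-full} if each of its prime factors occurs
with exponent at least $k$, and \emph{powerful} if it is $2$-full. Erd\H os
and Szekeres \cite{ES} showed that $(\gamma_k+o(1))N^{1/k}$ of the
integers $1,\ldots,N$ are $k$-full, where
\[
 \gamma_k=\prod_p\beta_p,\qquad\beta_p=1+\sum_{j=k+1}^{2k-1}p^{-j/k}.
\]
In particular $\gamma_2=\zeta(3/2)/\zeta(3)=2.17\ldots$. Asymptotically,
no primitive progression does better.

\begin{theorem}\label{thm:full}
Assume \textup{(J)}. If $k\ge2$ and $a,q$ are coprime positive integers,
then the number of $k$-full terms of $\cP$ is at most
$\gamma_kN^{1/k}+O_{k,\eps}(N^{1/(k+1)+\eps})$.
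\end{theorem}

Coprimality is needed, as $a=q=N!^k$ shows. Our last result extends
Rudin's bound to Hilbert's irreducibility theorem and to number fields.

\begin{corollary}\label{cor:hilbert}
Assume \textup{(J)} and \textup{(L)}. Let $K$ be a number field of degree
at most $D$, and let $F\in K[T_1,\ldots,T_r,Y]$ have total degree at most
$D$ and be separable of degree $k\ge2$ in $Y$. Let $\cP_1,\ldots,\cP_r$ be
arithmetic progressions of $N$ distinct elements of $K$. For all but
$O_{D,r}(N^{r-1/2})$ points $t\in\cP_1\times\cdots\times\cP_r$, the
polynomial $F(t,Y)$ is separable of degree $k$ and has the same Galois
group as $F$. If $r=1$ and $F$ is irreducible, then $F(t,Y)$ has a root in
$K$ for only $O_D(N^{1/k})$ values $t\in\cP_1$.
\end{corollary}

The polynomials $Y^2-T_1$ and $Y^k-T_1$ show that both orders are sharp.
The bounded error in Theorem~\ref{thm:powers} is not explicit, and we do
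not prove the conjecture of \cite{GJX} that $24n+1$ is exactly extremal for
squares for every $N\ge6$. Nor do we settle Rudin's $\Lambda(p)$ problem,
for which see \cite{Lewko}.

\medskip
\noindent\textbf{Status of the hypotheses.}
Both (J) and (L) follow from Vojta's conjecture
\cite[Conjecture~2.3]{Vojta}, and the case $r=1$ of (J) is the $abc$
conjecture. We therefore assume more than \cite{Kra} does. In December
2026, OpenAI announced a proof of Vojta's conjecture
\cite[Theorem~A]{OAI}, together with a Lean development that contains (J)
as a theorem \cite{OAILean}. We quote (J) in the form recorded by Radomskii
\cite[(1.2)]{Rad}. Granted \cite{OAI}, all our results are unconditional.
We have checked neither that proof nor its formalization, so each statement
names the input it uses.

\medskip
\noindent\textbf{Related work.}
Without any hypothesis, the exponents $2/3+o(1)$ and $3/5+o(1)$ for
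$Q_2(N)$ are due to Bombieri, Granville and Pintz \cite{BGP} and to
Bombieri and Zannier \cite{BZ}. Bourgain and Demeter \cite{BD} reach the
exponent $1/k$ at the cost of a power of the number of divisors of $q$; see
also \cite{Nov}. From $abc$, Croot, Mao and Yip \cite[Theorem~2.5]{CMY}
derive nearly sharp bounds for $Q_k(N)$ when $k\ge4$. Cubes are covered
neither there nor in \cite{Kra}. The best constant for a progression that
stays fixed as $N\to\infty$ was studied in \cite{HT,HP}. For $k$-full
numbers in arbitrary intervals of length $N$, the uniform bounds of
\cite{DLS,Chan} have the shape $N^{1-o(1)}$, and Chan conjectured the order
$N^{1/k}$. The quantitative forms of Hilbert's theorem in
\cite{Cohen,Wal,PS} have the correct power of $N$ but depend on the height
of the polynomial.

\medskip
\noindent\textbf{Relation to earlier approaches.}
The plan of first bounding a height by a power of $N$ and then counting
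residue classes comes from Cilleruelo and Granville \cite[Section~5]{CG}
and from \cite{Kra}. The height bound in \cite{Kra} needs five pairs of
squares with equal sums, which are supplied by having more than $5\sqrt N$
squares. To get the error $N^\eps$ we must start from far fewer points. In
genus zero a bounded number will suffice, with no additive relation among
them.

We apply (J) to the cross-ratios of the points. Apart from primes that
divide differences of the indices, these cross-ratios degenerate only at
primes of bad reduction of $\varphi$, and (J) charges for such primes only
once. This use of (J) is due to Radomskii \cite{Rad}, who applied it to
divisors in short intervals and lattice points on arcs. Here it bounds the
cross-ratios by a power of $N$ times a small power of the height of
$\varphi$. Interpolation bounds the height of $\varphi$ by the
cross-ratios, and the two estimates combine.

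In positive genus we use the method of Caporaso, Harris and Mazur
\cite{CHM}, as extended in \cite{Abr,AV}. For an elliptic curve $E$ we
apply it to the level sets of $\varphi(P_1)+\cdots+\varphi(P_s)$ in $E^s$.
Related additive questions are treated with rank-dependent bounds in
\cite{GFP,Choi}. The sharp constants come from estimates at each place
separately.

\section{Discarding a common set of primes}

We use (J) only through the following form of the argument in \cite{Rad}.

\begin{lemma}\label{lem:free}
Assume \textup{(J)} and let $0<\eta<1$ be rational. There is a constant
$C_\eta$ such that, for every positive integer $W$, the inequality
\begin{equation}\label{eq:free}
 (1-\eta)h(z)\le\sum_{p\in S(z),\ p\nmid W}\log p+\eta\log W+C_\eta
\end{equation}
fails for at most $C_\eta$ numbers $z\in\Q\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
Take $r\ge1/\eta$ in (J) and put $C_\eta=\max(C_0,\deg\Phi)$. Let $Z$ be
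the set where \eqref{eq:free} fails. If $\#Z>\deg\Phi$, then $\Phi$ is
nonzero at some $(z_1,\ldots,z_r)\in Z^r$. Add the reverses of
\eqref{eq:free} for these $r$ numbers. Since
$r\eta\log W\ge\sum_{p\mid W}\log p$, the result contradicts (J).
\end{proof}

\section{The height of a rational function}

In the proof of Theorem~\ref{thm:main} we replace $\varphi$ by
$(\varphi-a)/q$, so that $\cP=\{0,\ldots,N-1\}$. Let $A$ be the set of
points being counted, and write $m=\#A$ and $M=M(\varphi,\cP)$.

Suppose that $g=0$ and $A\ne\emptyset$, so that $C\cong\PP^1$. Given a
coordinate $z=u/v$, write $\varphi=F(u,v)/G(u,v)$, where $F$ and $G$ are
forms of degree $k$ whose $2k+2$ coefficients are integers with greatest
common divisor $1$. Let $H$ be the largest absolute value of a coefficient,
and let $W$ be the absolute value of the resultant. Then
$1\le W\le(2k)!H^{2k}$.

\begin{lemma}\label{lem:height}
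Assume \textup{(J)}. There are $m_0\ge1$ and $B\ge2$, depending only on
$k$, such that if $g=0$ and $m\ge m_0$, then $H,W\le(2N)^B$ in some
coordinate.
\end{lemma}

\begin{proof}
Choose the coordinate so that $0,1,\infty\in A$, and let $n_1,n_2,n_3$ be
the values of $\varphi$ at these points. Discard the at most $3k$ points of
$A$ at which $\varphi$ takes one of these values, and let $z$ be a
remaining point. A prime $p\in S(z)$ makes $z$ congruent to $0$, $1$ or
$\infty$. If also $p\nmid W$, then $\varphi$ commutes with reduction modulo
$p$, so $p$ divides the nonzero integer $\prod_i(\varphi(z)-n_i)$. The sum
in \eqref{eq:free} is therefore at most $3\log N$.

Take $\eta=1/(8k^2(2k+1))$ and $m_0\ge5k+1+C_\eta$. By
Lemma~\ref{lem:free} there are $2k+1$ distinct points $z_j=u_j/v_j\in A$,
written in lowest terms, with
\begin{equation}\label{eq:points}
 h(z_j)\le6\log N+4k\eta\log H+O_k(1).
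\end{equation}
Consider the $2k+1$ linear equations
\[
 F^*(u_j,v_j)=\varphi(z_j)\,G^*(u_j,v_j)
\]
in the coefficients of two forms $F^*,G^*$ of degree $k$. For any solution,
the form $FG^*-F^*G$ of degree $2k$ has $2k+1$ zeros and so vanishes. As
$F$ and $G$ are coprime, $(F^*,G^*)$ is a scalar multiple of $(F,G)$. Thus
the system has full rank, and its vector of signed maximal minors is a
nonzero integer multiple of the coefficient vector of $(F,G)$. With
\eqref{eq:points} this gives
\[
 \log H\le(2k+1)\bigl(k\max_jh(z_j)+\log N\bigr)+O_k(1)
 \le\tfrac12\log H+O_k(\log 2N).\qedhere
\]
\end{proof}

\section{Rational functions with several poles}\label{sec:poles}

Suppose that $g=0$ and that $\varphi$ has at least two distinct poles. We
show that $m\ll_{k,\eps}N^\eps$. We may assume $m\ge m_0$ and use the
coordinate of Lemma~\ref{lem:height}. Let $(u:v)\in A$ with $u,v$ coprime,
and let $n$ be the value of $\varphi$ there. This point is a zero of the
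nonzero form $F-nG$, so $|u|,|v|\le NH$. Moreover $G(u,v)$ divides
$F(u,v)$. The ideal $(F,G)$ of $\Z[u,v]$ contains $Wu^{2k-1}$ and
$Wv^{2k-1}$, and hence $G(u,v)\mid W$. Write $\tau$ for the divisor
function.

Suppose first that $G$ has nonproportional irreducible factors
$G_1,G_2\in\Z[u,v]$, of degrees $d_1,d_2\ge1$. There are at most
$4\tau(W)^2$ possibilities for their values at $(u,v)$. Each fixes the
value of the nonconstant function $G_1^{d_2}/G_2^{d_1}$, so
$m\le4k^2\tau(W)^2\ll N^\eps$.

Otherwise $G$ is an integer times a power of an irreducible form
$G_1=g_0u^d+\cdots\in\Z[u,v]$ with $d\ge2$. Let $\xi$ be a root of
$G_1(x,1)$. The algebraic integer $\alpha=g_0(u-\xi v)$ determines $(u,v)$,
and its norm divides $W'=|g_0|^{d-1}W$. There are at most $\tau(W')^d$
possibilities for the ideal $(\alpha)$ of $\Q(\xi)$. The conjugates of
$\alpha$ are at most $(2N)^{O_k(1)}$ in modulus and their product is a
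nonzero integer. The vector of the logarithms of their moduli thus lies in
a cube of side $O_k(\log2N)$. If two generators of one ideal have their
vectors in the same unit cube, their quotient is an algebraic integer of
degree at most $d$ whose conjugates all have modulus less than $3$. There
are $O_d(1)$ such integers. Therefore
$m\ll_k(\tau(W')\log2N)^d\ll N^\eps$.

\section{Curves of positive genus}\label{sec:genus}

The next lemma is the uniformity argument of \cite{CHM,AV}. It rests on
Abramovich's theorem \cite{Abr}: for a smooth projective family of
positive-dimensional varieties of general type over an irreducible base in
characteristic zero, some fibered power admits a dominant rational map to a
positive-dimensional variety of general type.

\begin{lemma}\label{lem:uniform}
Assume \textup{(L)}. For all $n,\delta$ there is an integer $e$ with the
following property. If $X\subset\PP^n_\Q$ is a geometrically integral
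projective variety of general type, of positive dimension and of degree at
most $\delta$, then $X(\Q)$ lies on a hypersurface over $\overline\Q$ of
degree at most $e$ that does not contain $X$.
\end{lemma}

\begin{proof}
These varieties correspond to rational points of a Hilbert scheme of finite
type. By Noetherian induction, it suffices to take an integral subscheme
$T$ in which such points are dense and to treat those in some nonempty open
subset of $T$. Shrink $T$ so that it is smooth and affine, the fibers $X_t$
of the universal family $\mathcal X\to T$ are geometrically integral, and
they have a simultaneous resolution. By invariance of plurigenera
\cite{Siu}, all the fibers are of general type.

By Abramovich's theorem and (L), the rational points of some fibered power
$\mathcal X^s_T$ are not dense. Choose a multihomogeneous form
$\Psi_t(x_1,\ldots,x_s)$, with coefficients regular on $T$, that vanishes
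at these points but not on all of $\mathcal X^s_T$. After shrinking $T$
again, $\Psi_t$ is not identically zero on any $X_t^s$. Let $e\ge1$ bound
its degree. If the conclusion failed for some $t\in T(\Q)$, we could choose
$x_1,\ldots,x_s\in X_t(\Q)$ one at a time, keeping $\Psi_t$ nonzero as a
function of the remaining points. This contradicts the choice of $\Psi$.
\end{proof}

If $g\ge2$, apply the lemma to a tricanonical embedding of $C$. This gives
$m\ll_g1$, which is the theorem of \cite{CHM}.

Now let $g=1$ and $m\ge1$, so that $C$ is an elliptic curve $E$. Embed $E$
as a plane cubic and, for a fixed $s\ge2$, embed $E^s$ by the Segre map.
Subvarieties are taken over $\overline\Q$. For an integer $b$, let
$V\subset E^s$ be the closure of the set of points that have no coordinate
at a pole of $\varphi$ and satisfy
\begin{equation}\label{eq:level}
 \varphi(P_1)+\cdots+\varphi(P_s)=b.
\end{equation}
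The polar divisor of the left side consists of $sk$ fibers of the
projections $\pi_i\colon E^s\to E$, counted with multiplicity. So the
degrees of the components of $V$ have sum $O_{k,s}(1)$.

We first show that an abelian subvariety $J$ of $E^s$ satisfies
\begin{equation}\label{eq:coset}
 \dim J\le s/2\qquad\text{if }\ \mathbf P+J\subset V\
 \text{ for some }\ \mathbf P\in A^s.
\end{equation}
Indeed, \eqref{eq:level} is then an identity of rational functions on
$\mathbf P+J$. If $\pi_i$ vanishes on $J$, the $i$th term is a finite
constant. Otherwise its polar components are translates of $J_i$, the
identity component of the kernel of $\pi_i$ on $J$, which has codimension
one in $J$. These poles must cancel, so $J_i=J_j$ for some $j\ne i$. Hence
at most $s/2$ distinct subgroups $J_i$ occur. Their intersection is
trivial, and \eqref{eq:coset} follows.

Next let $X\subset E^s$ be closed and irreducible, of degree at most
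$\delta$. Suppose that the coordinates indexed by a set $I$ are constant on
$X$, and that $X+J\subset V$ for an abelian subvariety $J$ that projects
onto $E^I$. We claim that
\begin{equation}\label{eq:slice}
 \#(X\cap A^s)\ll_{s,\delta}m^{s/2-\#I}.
\end{equation}
We may assume that $X$ meets $A^s$. Then $\#I\le s/2$ by \eqref{eq:coset},
which settles the case $\dim X=0$. We continue by induction on $\dim X$,
bounding the number and degrees of components by B\'ezout's theorem.

If $X$ is not defined over $\Q$, its rational points lie in its
intersection with a different conjugate. If $X$ is defined over $\Q$ and is
of general type, they lie in a hypersurface section given by
Lemma~\ref{lem:uniform}. In both cases we apply the induction hypothesis to
the components of the intersection, with the same $I$ and $J$.

If $X$ is not of general type, Ueno's theorem \cite[Theorem~10.9]{Ueno}
gives a nonzero abelian subvariety $J'$ with $X+J'=X$. Its coordinates in
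$I$ vanish, and $\pi_i(J')=E$ for some $i\notin I$. Thus $J+J'$ projects
onto $E^{I\cup\{i\}}$. For each of the $m$ points $P\in A$, the components
$X'$ of $X\cap\pi_i^{-1}(P)$ have smaller dimension than $X$ and satisfy
$X'+J+J'\subset V$. The induction hypothesis with $I\cup\{i\}$ bounds the
contribution of each $P$ by $O(m^{s/2-\#I-1})$. This proves
\eqref{eq:slice}.

Apply \eqref{eq:slice} to the components of $V$, with $I=\emptyset$ and
$J=0$. We find that \eqref{eq:level} has $O_{k,s}(m^{s/2})$ solutions in
$A^s$. Its left side takes at most $sN$ values on $A^s$, so
$m^s\ll_{k,s}Nm^{s/2}$. Taking $s\ge2/\eps$ gives $m\ll_{k,\eps}N^\eps$.

Together with Section~\ref{sec:poles}, this proves \eqref{eq:asymptotic}
unless $\varphi$ is a polynomial. In these cases \eqref{eq:upper} follows
on taking $\eps=1/(2k)$, since $\Gamma_k\ge1$.

\section{The local densities}

Let $\varphi=f(x)=cx^k+\cdots\in\Q[x]$, and put
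\[
 U_\infty=\{x\in\R:0\le f(x)\le N-1\},\qquad
 U_p=\{x\in\Q_p:|f(x)|_p\le1\}.
\]
Then $A$ consists of the rational numbers that lie in all these sets. We
may assume that none of them is empty, as otherwise $m=M=0$.

The set $U_\infty$ is a union of at most $k$ intervals. P\'olya's theorem
\cite{Polya} states that a monic polynomial of degree $k$ has modulus at
most $y$ on a subset of $\R$ of measure at most $4(y/2)^{1/k}$. Applied to
$(f-N/2)/c$, it gives
\begin{equation}\label{eq:real}
 |c|^{1/k}\mu_\infty(U_\infty)\le4^{1-1/k}N^{1/k}.
\end{equation}

For $x_0\in U_p$ write $f(x_0+y)=\sum_jb_jy^j$. The largest disc about
$x_0$ in $\mathbb C_p$ on which $|f|_p\le1$ has radius
$\rho=\min_{j\ge1}|b_j|_p^{-1/j}$. Two such discs are equal or disjoint.
The number of zeros of $f$ in the disc is the largest $j$ with
$|b_j|_p\rho^j=1$, which is positive. So the number $n_p$ of these discs is
at most $k$. Also $|c|_p\rho^k\le1$, with equality only if the disc
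contains all $k$ zeros, in which case $n_p=1$. Each disc meets $\Q_p$ in a
ball whose measure $\mu$ is at most $\rho$, and $|c|_p\mu^k$ is an integral
power of $p$. Hence
\begin{equation}\label{eq:padic}
 |c|_p^{1/k}\mu_p(U_p)\le
 \begin{cases}1&\text{if }n_p=1,\\ kp^{-1/k}&\text{if }n_p\ge2.\end{cases}
\end{equation}
This argument applies to every $f\in\Q_p[x]$ of degree $k$. With the
example $x^k$ it shows that $1\le\sigma_p\le\max(1,kp^{-1/k})$. For $k=2$
the example $x(x-1)/p$ gives $\sigma_2=\sqrt2$ and $\sigma_3=2/\sqrt3$, so
$\Gamma_2=2\sqrt{8/3}$.

If $f\in\Z_p[x]$ and $c$ is a $p$-adic unit, then $U_p=\Z_p$ and $n_p=1$.
Let $w$ be the number of primes with $n_p\ge2$; it does not depend on the
affine coordinate $x$. Choose one of the $n_p$ balls for each $p$. By the
Chinese remainder theorem, the rational numbers in all the chosen balls
form a two-sided arithmetic progression, whose density in $\R$ is the
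product of the measures of the balls. Counting its terms in each interval
of $U_\infty$ and summing over the choices, we get
\begin{equation}\label{eq:crt}
 |m-M|\le k^{w+1}.
\end{equation}
The product formula, \eqref{eq:real} and \eqref{eq:padic} give
\begin{equation}\label{eq:M}
 M\le\Gamma_kN^{1/k},\qquad M\le4N^{1/k}k^w(w!)^{-1/k}.
\end{equation}

If $m\ge m_0$, take the coordinate of Lemma~\ref{lem:height} and move the
pole to infinity by an element of $\mathrm{GL}_2(\Z)$, which preserves $W$.
Now $F=f_0u^k+\cdots$, $G=g_0v^k$ and $W=|f_0g_0|^k$. Thus $n_p=1$ for
$p\nmid W$, and so $w!\le W\le(2N)^B$.

Recall that $k^w\ll_{k,\delta}(w!)^\delta$ for every $\delta>0$. If
$w!\le(2N)^B$, then \eqref{eq:crt} gives \eqref{eq:asymptotic}. If
$w!>(2N)^B$, then $m<m_0$, and $M\ll_k1$ by \eqref{eq:M} because $B\ge2$.
So \eqref{eq:asymptotic} holds in both cases.

By \eqref{eq:M} there is $w_0=w_0(k)$ such that $M\le\frac12N^{1/k}$ when
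$w>w_0$. Use \eqref{eq:asymptotic} with $\eps=1/(2k)$ in this range and
\eqref{eq:crt} when $w\le w_0$. We obtain
\begin{equation}\label{eq:final}
 m\le\max(M,N^{1/k})+O_k(1),
\end{equation}
and \eqref{eq:upper} follows from \eqref{eq:M}.

It remains to show that $\Gamma_k$ is optimal. For each $p<k^k$ fix a
polynomial $f_p\in\Q_p[x]$ that nearly attains $\sigma_p$. Multiplying the
$f_p$ by $p$-adic units, we may give them a common leading coefficient
$c\in\Q_{>0}$ that is a unit at all other primes. Consider the polynomials
$f=cx^k+\cdots\in\Q[x]$ that are integral at the other primes and, for
$p<k^k$, are so close to $f_p$ that $|f-f_p|_p\le1$ on the compact set
where $|f_p|_p\le1$. These conditions hold when each lower coefficient lies
in a suitable fixed two-sided arithmetic progression. We can therefore
choose $f$ so that its coefficients are within $O(1)$ of those of
\[
 \tfrac N2\bigl(1+T_k(x/\ell)\bigr),\qquad\ell=2(N/4c)^{1/k},
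\]
where $T_k$ is the Chebyshev polynomial. As $N\to\infty$, the function
$f(\ell y)/N$ tends uniformly on $[-1,1]$ to $(1+T_k(y))/2$, which lies
strictly between $0$ and $1$ except at finitely many points. Thus
\eqref{eq:real} is asymptotically an equality. Since $w\le k^k$, it follows
from \eqref{eq:crt} that $m/N^{1/k}$ comes arbitrarily close to $\Gamma_k$.
This proves Theorem~\ref{thm:main}.\qed

\medskip
For Theorem~\ref{thm:powers}, take $f=(x^k-a)/q$. If $|a|_p\le|q|_p$, then
$U_p$ is a single ball about $0$, and the left side of \eqref{eq:padic} is
at most $1$. If $|q/a|_p=p^{-e}<1$ and $x_0\in U_p$, then
$U_p=\{x_0u:u\in\Z_p,\ u^k\equiv1\bmod p^e\}$, and the left side equals
$\nu_k(p^e)p^{e(1/k-1)}$. By concavity of the $k$th root, the left side of
\eqref{eq:real} is at most $2N^{1/k}$ for even $k$ and at most
$2^{1-1/k}N^{1/k}$ for odd $k$. For even $k$, each nonzero power is counted
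twice in $m$. As $\nu_k$ is multiplicative, \eqref{eq:final} gives the
upper bound.

The maximum in the theorem is attained because
$\nu_k(q)\ll_{k,\eps}q^\eps$. Fix a maximizing $q$, and take $a=1$ for even
$k$ and $a=1-q\lfloor N/2\rfloor$ for odd $k$. Counting the roots in each
of the $\nu_k(q)$ classes modulo $q$ gives the lower bound.\qed

\section{Powerful terms}

Let $a,q$ be coprime positive integers. Theorem~\ref{thm:full} rests on the
following gap principle.

\begin{lemma}\label{lem:gap}
Assume \textup{(J)}. For each $\eps>0$ there is $C_1=C_1(\eps)$ with the
following property. Let $\mathcal S$ be a set of more than $C_1$ powerful
numbers among $L$ consecutive terms of $\cP$, and let
$t_0=\max\mathcal S$. Then $t_0/\rad(t)\le C_1L^{1+\eps}$ for some
$t\in\mathcal S$, where $\rad(t)=\prod_{p\mid t}p$.
\end{lemma}

\begin{proof}
Choose a rational $\eta>0$ with $(1-6\eta)(1+\eps)\ge1$, and take
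$C_1\ge C_\eta+1$. Then $\#\mathcal S\ge2$, so $q<t_0$. By
Lemma~\ref{lem:free} with $W=qt_0$, inequality \eqref{eq:free} holds for
$z=t/t_0$ with some $t\in\mathcal S\setminus\{t_0\}$. Write $t_0-t=qd$ and
$\Delta=\gcd(t,t_0)$. Then $0<d<L$, and $\Delta\mid d$ because
$\gcd(t,q)=1$. The primes of $S(z)$ that do not divide $W$ divide $t$ or
$d/\Delta$. Hence
\[
 (1-\eta)\log(t_0/\Delta)\le
 \log\rad(t)+\log(L/\Delta)+2\eta\log t_0+C_\eta.
\]
Put $Y=t_0/\rad(t)$. Since $\rad(t)\le\sqrt t$, we have $t_0\le Y^2$, and
the last inequality gives $(1-6\eta)\log Y\le\log L+C_\eta$. Enlarging
$C_1$ finishes the proof.
\end{proof}

We may suppose that $N$ is large, that $\eps\le1$, and that $\cP$ has more
than $C_1$ terms that are $k$-full. The lemma with $L=N$ then gives
$\sqrt q<\sqrt{t_0}\le C_1N^2$. Consequently $\nu_k(q)\ll N^\eps$.

Each $k$-full number is uniquely $t=by^k$, where $y\ge1$ and every exponent
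in the factorization of $b$ lies between $k+1$ and $2k-1$. Sums over $b$
will run over integers of this kind, including $1$. We have
$\sum_bb^{-1/k}=\gamma_k$, and $\sum_bb^{-s}$ converges for $s>1/(k+1)$. In
particular there are $O(N^{1/(k+1)+\eps})$ values $b\le N$.

If $b>N$, then $t/\rad(t)>N^{k/(k+1)}$. Divide $\cP$ into blocks of at most
$L$ consecutive terms, where $L$ is the largest integer with
$C_1L^{1+\eps}\le N^{k/(k+1)}$. By Lemma~\ref{lem:gap}, each block has at
most $C_1$ terms with $b>N$. These terms number $O(N^{1/(k+1)+\eps})$ in
all.

For fixed $b\le N$, the integer $y$ lies in an interval of length at most
$(qN/b)^{1/k}$ and satisfies $by^k\equiv a\pmod q$. The number $\rho(b)$ of
solutions of this congruence is at most $\nu_k(q)$, and is zero unless
$\gcd(b,q)=1$. The number of $k$-full terms is therefore at most
\[
 \kappa N^{1/k}+O(N^{1/(k+1)+2\eps}),\qquad
 \kappa=q^{1/k-1}\sum_b\frac{\rho(b)}{b^{1/k}}
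 \le\gamma_k\prod_{p^e\Vert q}\frac{\nu_k(p^e)p^{e(1/k-1)}}{\beta_p}.
\]
We must show that $\kappa\le\gamma_k$. We claim that each factor of the
product is at most $1$ unless $k=2$ and $p^e=8$. Write $\nu=\nu_k(p^e)$.

Suppose that $2\nu\le p^e$. The numerator is then at most
$\frac12(2\nu)^{1/k}$, which is at most $1$ if $2\nu\le2^k$. We have
$\nu\le k$ if $p$ or $k$ is odd, and $\nu\le2k$ always. This leaves only
$k=p=2$ and $\nu=4$, where the numerator $2^{2-e/2}$ exceeds $1$ only for
$e=3$.

Suppose that $2\nu>p^e$. Then $p$ is odd and $k\ge\nu=p^{e-1}(p-1)$. Put
$\lambda=p^{1/(p-1)}$, so that $p^{1/k}\le p^{e/k}\le\lambda$. The
numerator is at most $(1-1/p)\lambda$, while
\[
 \frac{\beta_p}{1-1/p}=1+\sum_{j\ge k}p^{-j/k}
 \ge1+\frac{\lambda}{p(\lambda-1)}.
\]
The right side is at least $\lambda$ provided that
$p(\lambda-1)^2\le\lambda$. This follows from the inequality of the
arithmetic and geometric means, which gives
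\[
 p-1=(\lambda-1)(1+\lambda+\cdots+\lambda^{p-2})
 \ge(\lambda-1)(p-1)\sqrt{p/\lambda}.
\]

Finally let $k=2$ and $8\mid q$. Here $b=d^3$ with $d$ squarefree, and
$\rho(b)\ne0$ forces $d\equiv a\pmod8$. Since
$\nu_2(q)q^{-1/2}\le\sqrt{8/3}$ for every $q$,
\[
 \kappa\le\sqrt{8/3}\,\sum_{j\ge0}(8j+1)^{-3/2}
 \le\sqrt{8/3}\,\bigl(1+8^{-3/2}\zeta(3/2)\bigr)<2<\gamma_2.
\]
This proves Theorem~\ref{thm:full}.\qed

\section{Specializing a polynomial}

We prove Corollary~\ref{cor:hilbert} first for $r=1$. After an affine
substitution over $K$, the progression is $0,\ldots,N-1$. Let $U$ be the
affine line over $\Q$ with the zeros of the leading coefficient and of the
discriminant of $F$ removed, together with their conjugates. Only $O_D(1)$
points are removed. Let $X\to U_K$ be a connected finite \'etale cover of
degree $j$, with $2\le j\le D!$. We claim that only $O_D(N^{1/j})$ of our
integers lift to $X(K)$.

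The Weil restriction of $X$ along $U_K\to U$ is a finite \'etale cover
$X'\to U$ of degree $j^{[K:\Q]}$. An integer lifts to $X(K)$ exactly when
it lifts to $X'(\Q)$. A component $C'$ of $X'$ with a rational point is
geometrically connected, and its completion has genus $O_D(1)$ by the
Riemann--Hurwitz formula. The natural map $C'_K\to X$ over $U_K$ is
surjective because $X$ is connected. So $C'$ has degree at least $j$ over
$U$, and the claim follows from \eqref{eq:upper}.

If $F$ is irreducible, the cover $F=0$ gives the assertion about roots. In
general, let $\widetilde X\to U_K$ be the cover defined by the splitting
field of $F$, with Galois group $\mathcal G$. The Galois group at an
integer in $U$ is a subgroup $\mathcal H$ of $\mathcal G$, and that integer
lifts to a $K$-point of $\widetilde X/\mathcal H$. Applying the claim to
the $O_D(1)$ proper subgroups gives $O_D(\sqrt N)$ exceptions.

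For $r>1$ write $T'=(T_2,\ldots,T_r)$. By the classical form of Hilbert's
theorem there is $t'\in K^{r-1}$ such that $F(T_1,t',Y)$ is separable of
degree $k$ and has the same Galois group as $F$. The height of $t'$ is
irrelevant, so by the case $r=1$ the same properties hold for
$F(t_1,t',Y)$ for all but $O_D(\sqrt N)$ values $t_1\in\cP_1$.
Specialization cannot enlarge the group, so they also hold for
$F(t_1,T',Y)$. Induction on $r$ completes the proof.\qed

\end{document}
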